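\documentclass[10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title{Equivalence between the Erd\H{o}s-Hajnal property and polynomial R\"odl partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buci\'c, Fox and Pham showed that the Erd\H{o}s-Hajnal property implies polynomial versions of the theorems of R\"odl and Nikiforov, which find one large sparse or dense set. We show that it gives a partition of the whole vertex set into polynomially many sets $S$, each of maximum degree at most $\eps|S|$ in the graph or its complement. This proves a conjecture of Gir\~ao and Insley. If the $n$-vertex graphs in a hereditary family have homogeneous sets of size $\Omega(n^c)$, then $(1/\eps)^{2/c-1+o(1)}$ parts suffice, and $(1/\eps)^{2/c-4-o(1)}$ parts can be necessary. We also find the optimal exponent for families of bounded VC-dimension, and obtain a quasipolynomial bound for every forbidden induced subgraph.
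\end{abstract}

\section{Introduction}

Cliques and independent sets are called \emph{homogeneous}, and $\hom(G)$ is the maximum size of such a set in $G$. A \emph{copy} of $H$ in $G$ is an induced subgraph isomorphic to $H$, and $G$ is \emph{$H$-free} if it has none. A set $S\subseteq V(G)$ is \emph{$\eps$-restricted} if $G[S]$ or its complement has maximum degree at most $\eps|S|$.

We say that $H$ has the \emph{Erd\H{o}s-Hajnal property} if, for some $c>0$, all $H$-free graphs satisfy $\hom(G)\ge |G|^c$. Erd\H{o}s and Hajnal \cite{EH} conjectured that every graph has this property. R\"odl \cite{Rodl} proved that an $H$-free graph has an $\eps$-restricted set of size $\delta|G|$, where $\delta=\delta(H,\eps)>0$. Nikiforov \cite{Nik} showed that it is enough for $G$ to have at most $\delta|G|^{|H|}$ copies of $H$. If $\delta$ can be taken polynomial in $\eps$ in the first theorem, then $H$ has the \emph{polynomial R\"odl property} \cite{FS}, and if it can in the second, then $H$ is \emph{viral} \cite{FNSS}. Buci\'c, Fox and Pham \cite{BFP} proved that these three properties are equivalent.

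Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS} extended R\"odl's theorem in another direction: every $H$-free graph can be partitioned into at most $N(H,\eps)$ sets that are $\eps$-restricted. This does not follow by removing restricted sets one at a time. That process takes about $\log|G|$ steps, and if it is stopped early, then a single leftover vertex can spoil the maximum degree of every part it might join. We say that $H$ has the \emph{strong polynomial R\"odl property} if $N(H,\eps)$ is bounded by a polynomial in $1/\eps$. Fox, Nguyen, Scott and Seymour \cite{FNSS} asked whether every graph has this property, and proved it for $P_4$ with $480\eps^{-4}$ parts. Gir\~ao and Insley \cite{GI} proved it for complete graphs and proposed the following.

\begin{conj}\label{conj}
The Erd\H{o}s-Hajnal property implies the strong polynomial R\"odl property.
\end{conj}

Nguyen \cite{Ng} found a common generalization of the theorems in \cite{Nik} and \cite{CSSS}. For every $H$ and $\eps$ there are $\kappa,N>0$ such that, for all $d\ge0$, a graph with at most $\kappa d^{|H|}$ copies of $H$ can be partitioned into at most $N$ sets that are $\eps$-restricted, after at most $d$ vertices are deleted. We call $H$ \emph{strongly viral} if this holds with $N=1/\kappa=\eps^{-C_H}$ for all $0<\eps<1/2$. The case $d=0$ is the strong polynomial R\"odl property, and the case $d=|G|/2$ shows that $H$ is viral. So our main result contains both Conjecture~\ref{conj} and the equivalence of \cite{BFP}.

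\begin{thm}\label{main}
Every graph with the Erd\H{o}s-Hajnal property is strongly viral. Consequently the Erd\H{o}s-Hajnal property, the strong polynomial R\"odl property and being strongly viral are equivalent.
\end{thm}

In particular, the strong polynomial R\"odl property is preserved by substitution, because the Erd\H{o}s-Hajnal property is \cite{APS}. It holds for all graphs on at most five vertices (see \cite{BFP} for references), and by the recent preprints \cite{NgPaths,HZZ} it holds for all paths.

Our proof gives an explicit exponent, and it works for any \emph{hereditary} family, that is, one closed under induced subgraphs. Such a family $\cF$ has \emph{exponent} $c\in(0,1]$ if there is $\gamma>0$ with $\hom(G)\ge\gamma|G|^c$ for all $G\in\cF$.

\begin{thm}\label{quant}
Let $\cF$ be a hereditary family with exponent $c$. Every graph in $\cF$ can be partitioned into at most $(1/\eps)^{2/c-1+o(1)}$ sets that are $\eps$-restricted. If $\cF$ is the family of $H$-free graphs and $|H|=h$, then for every $d\ge0$ the same holds, after deleting at most $d$ vertices, for every graph with at most $\eps^{(h-1)/c+o(1)}d^h$ copies of $H$.
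\end{thm}

The $o(1)$ terms here stand for powers of $\log(1/\eps)$, and the exponent $(h-1)/c$ is the same as in \cite{BFP}. Theorem~\ref{quant} gives polynomial partitions of string graphs, by a theorem of Tomon \cite{Tomon}, and $(1/\eps)^{3+o(1)}$ parts for perfect graphs.

It is shown in \cite{BFP} that each graph in $\cF$ has one restricted set of size $\eps^{1/c-1+o(1)}|G|$. This suggests that $(1/\eps)^{1/c-1+o(1)}$ parts should be enough. That is false for every $c<1/3$, and in fact the exponent in Theorem~\ref{quant} is within an additive $3$ of the truth.

\begin{thm}\label{lower}
For every $0<c<1/2$ there is a hereditary family with exponent $c$ which, for every sufficiently small $\eps$, contains a graph with no partition into fewer than $(1/\eps)^{2/c-4-o(1)}$ sets that are $\eps$-restricted.
\end{thm}

The smaller exponent is correct for families of \emph{bounded VC-dimension}, meaning that the set systems of neighborhoods have bounded VC-dimension. Every such family has a positive exponent, by a theorem of Nguyen, Scott and Seymour \cite{NSS}.

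\begin{thm}\label{vc}
If a hereditary family has exponent $c$ and bounded VC-dimension, then each of its graphs can be partitioned into at most $(1/\eps)^{1/c-1+o(1)}$ sets that are $\eps$-restricted.
\end{thm}

This is optimal for each such family. Indeed, if $\eps^{-b}$ parts always suffice, then taking $\eps=|G|^{-1/(b+1)}$ and applying Tur\'an's theorem to the largest part shows that the family has exponent $1/(b+1)$. For $P_4$-free graphs, which have bounded VC-dimension and exponent $1/2$, Theorem~\ref{vc} improves $480\eps^{-4}$ to $(1/\eps)^{1+o(1)}$.

Our argument also applies when the Erd\H{o}s-Hajnal property is not known. The bounds on $N$ and $1/\kappa$ in \cite{Ng} are towers whose height depends on $|H|$. Nguyen asked for bounds like those of Buci\'c, Nguyen, Scott and Seymour \cite{BNSS} for Nikiforov's theorem, and we obtain them.

\begin{cor}\label{all}
For every graph $H$ and $0<\eps<1/100$, Nguyen's theorem holds with
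\[N,\ 1/\kappa\ \le\ \exp\left(C_H\frac{\log^2(1/\eps)}{\log\log(1/\eps)}\right).\]
\end{cor}

\medskip\noindent\textbf{Organization and Notation.} Section~\ref{proofs} proves Theorems~\ref{main} and~\ref{quant} and Corollary~\ref{all}. Section~\ref{construction} proves Theorem~\ref{lower}, and Section~\ref{extensions} proves Theorem~\ref{vc} and treats other structures. Logarithms are natural unless a base is shown.

We write $V=V(G)$. A \emph{color} $F$ is one of the graphs $G$ and $\overline G$, and $N_F(v)$ is the neighborhood of $v$ in $F$. For a probability measure $\mu$ on a finite set, let $\|\mu\|=\max_v\mu(v)$ and $\mu_A(B)=\mu(A\cap B)/\mu(A)$. We use Chernoff's inequality for a sum $\xi$ of independent $[0,1]$-valued variables, mostly in the forms $\Prob(\xi\ge r)\le2^{-r}$ for $r\ge6\E\xi$ and $\Prob(\xi\le\E\xi/2)\le e^{-\E\xi/8}$.

\section{Proofs}\label{proofs}

The proof has four steps. We first prove a weighted form of the theorem of \cite{BFP}. Brouwer's theorem then gives a random sparse or dense set that can accept each given vertex with reasonable probability. Next we show that polynomially many samples of this set accept all the vertices at once. Finally we turn this cover into a partition.

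Say that $G$ is \emph{$(\eta,\delta,d)$-R\"odl} if for every probability measure $\mu$ on $V$ with $\|\mu\|\le1/d$ there are a color $F$ and a set $U$ such that
\[\mu(U)\ge\delta\qquad\text{and}\qquad\mu_U(N_F(u))\le\eta\quad\text{for all }u\in U.\]
As in \cite{BFP}, a graph has the \emph{$(t,k)$-homogeneous property} if among any $t$ of its vertices some $k$ form a homogeneous set. The first lemma is the argument of \cite{BFP}, which combines sampling with the Kleitman-Winston algorithm \cite{KW}, carried out with weights.

\begin{lem}\label{weighted}
Let $t\ge k\ge1$ be integers, $\delta=k/(100t)$ and $d\ge8t$, and let $0<\eta<1$ satisfy $k\ge4\eta^{-1}\log^2(1/\delta)$. Suppose that either
\begin{itemize}
\item $G$ has the $(t,k)$-homogeneous property, or
\item all $H$-free graphs have this property and $G$ has at most $\frac t4\left(\frac d{2t}\right)^h$ copies of $H$, where $h=|H|$.
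\end{itemize}
Then $G$ is $(\eta,\delta,d)$-R\"odl.
\end{lem}

\begin{proof}
Let $\|\mu\|\le1/d$ and sample $2t$ vertices independently from $\mu$. The expected number of equal pairs is at most $2t^2/d\le t/4$. In the second case the expected number of copies of $H$ in the sample is also at most $t/4$. So with probability at least $1/2$ we can destroy all of these by discarding at most $t$ terms, and then the sample contains a homogeneous set of size $k$. Hence there is a color $F$ such that the sample contains an independent $k$-set of $F$ with probability at least $1/4$.

Suppose that every $U$ with $\mu(U)\ge\delta$ has a vertex $u$ with $\mu_U(N_F(u))>\eta$, and fix such a vertex for each $U$. Given a set $I$, start with $U=V$ and $S=\emptyset$, and repeat the following while $\mu(U)\ge\delta$. Delete the chosen vertex $u$ from $U$. If $u\in I$, also add $u$ to $S$ and delete $N_F(u)$ from $U$. Call the final set $U(I)$, so that $\mu(U(I))<\delta$. Running the procedure on $S$ repeats the same steps, so $U(I)=U(S)$. If $I$ is independent in $F$, then $I\setminus S\subseteq U(S)$. Each addition to $S$ multiplies $\mu(U)$ by at most $1-\eta$, so $|S|\le\ell:=2\eta^{-1}\log(1/\delta)$.

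We choose the positions of $S$ and of $I\setminus S$ in the sample, and note that $\delta^{-\ell}\le e^{k/2}$. The probability that the sample contains an independent $k$-set of $F$ is then at most
\[\sum_{j\le\ell}\frac{(2t)^k}{j!\,(k-j)!}\,\delta^{k-j}\le\delta^{-\ell}\frac{(4t\delta)^k}{k!}\le e^{k/2}\left(\frac{4e}{100}\right)^k<\frac14,\]
a contradiction.
\end{proof}

From here to the end of the proof of Theorem~\ref{rounding}, we assume that $G$ is $(\eta,\delta,d)$-R\"odl, where $0<\eta,\delta\le1/100$ and $d\ge1$. We put $L=\log(1/(\eta\delta))$.

The definition lets us choose a new set $U$ for each measure. Our key lemma finds a single measure whose sets take care of almost every vertex. Its last step is the standard deduction of a variational inequality from Brouwer's theorem \cite{HS}.

\begin{lem}\label{fixed}
If $|V|\ge d$, then there are a probability measure $\mu$ on $V$, a set $Z_0$ with $|Z_0|<d$, and a random pair $(F,A)$, where $F$ is a color and $A\subseteq V$, with the following properties.
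\begin{itemize}
\item[(i)] Always $\mu(A)>\delta/3$, and $\mu_A(N_F(u))<3\eta$ for all $u\in A$.
\item[(ii)] For each $v\notin Z_0$, with probability more than $\delta/3$ we have $\mu_A(N_F(v))<3\eta$ and $\max_{u\in A}\mu(u)<2\mu(v)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Delta\subseteq\mathbb R^V$ be the set of probability measures with $\|\mu\|\le1/d$. It is nonempty, compact and convex. For a triple $\omega=(F,A,X)$ consisting of a color and two vertex sets, let $O_\omega$ be the set of $\mu\in\Delta$ such that
\[\mu(A),\mu(X)>\delta/3,\qquad\mu(N_F(v)\cap A)<3\eta\mu(A)\ \ (v\in A\cup X),\qquad\mu(u)<2\mu(x)\ \ (u\in A,\ x\in X).\]
These finitely many sets are open in $\Delta$, and we claim that they cover it. Given $\mu\in\Delta$, take $F$ and $U$ from the R\"odl property. Let $\lambda>0$ be a median of $\mu(u)$ when $u$ is drawn from $\mu_U$. The sets $A=\{u\in U:\mu(u)\le\lambda\}$ and $X=\{u\in U:\mu(u)\ge\lambda\}$ both have measure at least $\mu(U)/2$, and so $\mu\in O_{(F,A,X)}$.

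Take continuous functions $p_\omega:\Delta\to[0,1]$ with sum $1$ such that $p_\omega$ vanishes outside $O_\omega$. Define
\[g_\mu=\sum_{\omega=(F,A,X)}p_\omega(\mu)\mathbf 1_X\in\mathbb R^V.\]
Then $g_\mu$ is continuous in $\mu$, and $\langle g_\mu,\mu\rangle>\delta/3$ for all $\mu\in\Delta$. The map sending $\mu$ to the point of $\Delta$ nearest to $\mu-g_\mu$ is continuous, so it has a fixed point $\mu$. Since $\Delta$ is convex, this fixed point satisfies $\langle-g_\mu,\pi-\mu\rangle\le0$ for all $\pi\in\Delta$. Thus $\langle g_\mu,\pi\rangle>\delta/3$ for all $\pi\in\Delta$.

Let $Z_0=\{v:g_\mu(v)\le\delta/3\}$. If $|Z_0|\ge d$, then the uniform measure on $Z_0$ lies in $\Delta$ and violates this inequality. So $|Z_0|<d$. Now choose $\omega=(F,A,X)$ with probability $p_\omega(\mu)$. Then $\mu\in O_\omega$ always, and each $v\notin Z_0$ lies in $X$ with probability more than $\delta/3$. This gives (i) and (ii).
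\end{proof}

A union bound over the vertices would now require about $\delta^{-1}\log|V|$ samples of $(F,A)$. To remove the dependence on $|V|$, we show that there are few essentially different ways for a neighborhood to meet the samples. What matters is that all the sets $A$ are large under the same measure. The proof is Littlestone's analysis of the Winnow algorithm \cite{Lit}.

\begin{lem}\label{patterns}
Let $\mu$ be a probability measure on $V$, let $\theta,\beta>0$, and let $A_1,\dots,A_n$ have measure at least $\beta$. There is a family $\cP$ of at most $(2n+1)^{1/(\theta\beta)}$ subsets of $[n]$ such that for every $B\subseteq V$ some $P\in\cP$ satisfies
\begin{equation}\label{sandwich}
\{i:\mu_{A_i}(B)\le\theta\}\subseteq P\subseteq\{i:\mu_{A_i}(B)\le8\theta\}.
\end{equation}
\end{lem}

\begin{proof}
For $f:V\to(0,\infty)$, let $f_i$ be the mean of $f$ under $\mu_{A_i}$ and let $P(f)=\{i:f_i\le4\theta\}$. Fix $B$ and put
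\[\Phi(f)=\sum_{x\notin B}\mu(x)f(x)+\sum_{x\in B}\mu(x)\big(f(x)-1-\log f(x)\big)\ge0.\]
Start with $f\equiv1$, for which $\Phi(f)\le1$. Multiplying $f$ by $r$ on $A_i$ changes $\Phi$ by
$\mu(A_i)\big((r-1)f_i-\mu_{A_i}(B)\log r\big)$.

Suppose that $P(f)$ violates \eqref{sandwich} at $i$. If $\mu_{A_i}(B)\le\theta$ and $f_i>4\theta$, use $r=1/2$. If $\mu_{A_i}(B)>8\theta$ and $f_i\le4\theta$, use $r=2$. Both $2-\log2$ and $8\log2-4$ exceed $1$, so in either case $\Phi$ drops by at least $\theta\beta$. Hence $P(f)$ satisfies \eqref{sandwich} after at most $1/(\theta\beta)$ updates. Each update is one of $2n$ operations, so there are at most $(2n+1)^{1/(\theta\beta)}$ possible final functions $f$ as $B$ varies.
\end{proof}

An \emph{anchor} for $X\subseteq V$ is a probability measure $\nu$ on $V$ for which there is a color $F$ with $\nu(N_F(v))\le24\eta$ for every $v$ in $X$ or in the support of $\nu$. Its \emph{load} is $|X|\,\|\nu\|$. When the load is small, $X$ can be hidden inside a much larger random sample from $\nu$.

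The next lemma uses the double sampling argument for $\eps$-nets \cite{VC,HW}. For another recent use of nets with a margin to round fractional covers, see \cite{AHMW}.

\begin{lem}\label{cover}
There is a partition $V=Z_0\cup X_1\cup\dots\cup X_m$ with $|Z_0|<d$ and $m=O(L/(\eta\delta^2))$ in which every $X_i$ has an anchor of load at most $6/\delta$.
\end{lem}

\begin{proof}
We may assume that $|V|\ge d$. Apply Lemma~\ref{fixed}, and write $\lambda(A)=\max_{u\in A}\mu(u)$. Say that $(F,A)$ \emph{accepts} $v$ if $\lambda(A)<2\mu(v)$ and $\mu_A(N_F(v))\le24\eta$. Say that it \emph{strongly accepts} $v$ if this holds with $3\eta$ in place of $24\eta$.

Let $m=\lceil CL/(\eta\delta^2)\rceil$ for a large absolute constant $C$, and take independent samples $(F_i,A_i)$ for $i\in[2m]$. Let $\mathcal E$ be the event that some $v\notin Z_0$ is accepted by none of the first $m$ samples. Let $\mathcal E'$ be the event that some such $v$ is also strongly accepted by at least $\delta m/6$ of the last $m$ samples. By Lemma~\ref{fixed}(ii) and Chernoff's inequality, $\Prob(\mathcal E')\ge\Prob(\mathcal E)/2$.

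To bound $\Prob(\mathcal E')$, fix the samples and apply Lemma~\ref{patterns} with $\theta=3\eta$ and $\beta=\delta/3$. For each vertex $v$ and color $F$, let $P_{v,F}\in\cP$ be the set given for $B=N_F(v)$, and put
\[Q_v=\{i\in[2m]:\lambda(A_i)<2\mu(v)\text{ and }i\in P_{v,F_i}\}.\]
Every sample that strongly accepts $v$ belongs to $Q_v$, and every sample in $Q_v$ accepts $v$. There are at most $(2m+1)|\cP|^2$ distinct sets $Q_v$. Now swap samples $i$ and $m+i$ with probability $1/2$, independently for each $i\in[m]$. This preserves their joint distribution. For $\mathcal E'$ to hold after the swaps, some $Q_v$ of size at least $\delta m/6$ must land entirely in the second half. Therefore
\begin{equation}\label{union}
\Prob(\mathcal E)\le2(2m+1)\,M_0^2\,2^{-\delta m/6},
\end{equation}
where $M_0=(4m+1)^{1/(\eta\delta)}$ is our bound on $|\cP|$. This is less than $1$ if $C$ is large.

Fix samples for which $\mathcal E$ fails, and put each $v\notin Z_0$ into one set $X_i$, $i\le m$, such that sample $i$ accepts $v$. By Lemma~\ref{fixed}(i), $\mu_{A_i}$ is an anchor for $X_i$. The vertices of $X_i$ have measure more than $\lambda(A_i)/2$, so $|X_i|\le2/\lambda(A_i)$. Also $\|\mu_{A_i}\|\le3\lambda(A_i)/\delta$, which gives the bound on the load.
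\end{proof}

These loads are still too large. We will reduce them by removing most of every $X_i$. The sets $X_i$ may have very different sizes, and the following lemma lets us shrink all of them at the same time.

\begin{lem}\label{step}
Let $J$ be a positive integer and let $\mu$ be a probability measure on $V$ with $\|\mu\|\le1/d$. The support of $\mu$ contains a set $Y$ with $\mu(Y)\ge\delta/(3J)$ which either is $6J\eta$-restricted or has an anchor of load at most $3/(2^J\delta)$.
\end{lem}

\begin{proof}
Take $F$ and $U$ from the R\"odl property, discarding vertices of measure zero. Let $\lambda$ be least such that $A=\{u\in U:\mu(u)\le\lambda\}$ has measure at least $\mu(U)/3$. Suppose first that $Y=\{u\in U:\mu(u)\ge2^J\lambda\}$ has measure at least $\mu(U)/3$. Then $\mu_A$ is an anchor for $Y$, of load at most $(2^J\lambda)^{-1}\cdot3\lambda/\delta$.

Otherwise, since the vertices of $U$ lighter than $\lambda$ have total measure less than $\mu(U)/3$, there is $0\le j<J$ such that $Y=\{u\in U:2^j\lambda\le\mu(u)<2^{j+1}\lambda\}$ has measure at least $\mu(U)/(3J)$. For $v\in Y$ we have
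\[2^j\lambda\,|N_F(v)\cap Y|\le\eta\mu(U)\le3J\eta\,\mu(Y)\le3J\eta\cdot2^{j+1}\lambda\,|Y|,\]
so $Y$ is $6J\eta$-restricted.
\end{proof}

The idea of absorbing a small set into a much larger restricted set comes from \cite{CSSS}. Our anchors may overlap each other and the other parts, so we sample from all of them simultaneously.

\begin{lem}\label{absorb}
Let $Y_1,\dots,Y_M$ be disjoint nonempty vertex sets, each of which is $\theta$-restricted or has an anchor of load at most $\eta^2/(4M^3)$. Then some superset of $Y_1\cup\dots\cup Y_M$ can be partitioned into $M$ sets that are $\max(2\theta,290\eta)$-restricted.
\end{lem}

\begin{proof}
For each $Y_i$ that is not $\theta$-restricted, let $\nu_i$ be its anchor, let $F_i$ be the corresponding color, and let $a_i=M|Y_i|/\eta^2$. Then $a_i\|\nu_i\|\le1/(4M^2)$. So we can let every vertex $u$ independently join at most one of the sets $R_i$, joining $R_i$ with probability $a_i\nu_i(u)$. For the remaining indices put $R_i=\emptyset$. Let $R=\bigcup_iR_i$ and $Y_i'=(Y_i\setminus R)\cup R_i$. The sets $Y_i'$ are disjoint and cover all the $Y_i$. It suffices to show that each of them fails to be restricted with probability at most $1/(2M)$.

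Each vertex lies in $R$ with probability at most $1/(4M)$. If $Y_i$ is $\theta$-restricted, then by Markov's inequality it loses more than half of its vertices with probability at most $1/(2M)$. If this does not happen, then $Y_i'$ is $2\theta$-restricted.

For any other $i$, put $y=\eta a_i\ge M/\eta$. We have $|R_i|\ge a_i/2$ except with probability at most $e^{-a_i/8}$. If $v$ lies in $Y_i$ or in the support of $\nu_i$, then $|N_{F_i}(v)\cap R_i|$ has mean at most $24y$ and is independent of whether $v\in R_i$. So the expected number of $v\in Y_i\cup R_i$ with $|N_{F_i}(v)\cap R_i|\ge144y$ is at most $(|Y_i|+a_i)2^{-144y}\le2y^22^{-144y}$. As $y\ge100M$, the two failure probabilities sum to at most $1/(2M)$. If neither failure occurs, then $F_i[Y_i']$ has maximum degree at most $144y+|Y_i|\le145\eta a_i\le290\eta|Y_i'|$.
\end{proof}

We can now turn the weighted R\"odl property into a partition. All implied constants in the next theorem are absolute.

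\begin{thm}\label{rounding}
Let $0<\eta,\delta\le1/100$, $d\ge1$ and $L=\log(1/(\eta\delta))$. If $G$ is $(\eta,\delta,d)$-R\"odl, then all but $O(dL)$ of its vertices can be partitioned into $O(L/(\eta\delta^2))$ sets that are $O(\eta L)$-restricted.
\end{thm}

\begin{proof}
Take the partition from Lemma~\ref{cover}. Let $\rho=(\eta\delta)^{C}$ for a large absolute constant $C$, and put
\[J=\lceil\log_2(3/(\rho\delta))\rceil,\qquad\Lambda=\log(6m/(\rho\delta)).\]
Both are $O(CL)$. Give each $v\in X_i$ the weight $w(v)=1/|X_i|$. Start with $W=V\setminus Z_0$, so that $w(W)\le m$, and repeat the following while $w(W)>\rho\delta/6$. Let $\mu$ be the probability measure on $W$ proportional to $w$. If some vertex has $\mu(v)>1/d$, remove it from $W$ and discard it. Otherwise remove from $W$ the set $Y$ given by Lemma~\ref{step}, which is $6J\eta$-restricted or has an anchor of load at most $\rho$.

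Steps of the two kinds multiply $w(W)$ by at most $1-1/d$ and $1-\delta/(3J)$ respectively. So we discard at most $1+d\Lambda$ vertices and remove at most $1+3J\Lambda/\delta$ sets. At the end $|X_i\cap W|\le(\rho\delta/6)|X_i|$ for every $i$, so the anchor of $X_i$ is an anchor for $X_i\cap W$ of load at most $\rho$.

The removed sets and the nonempty sets $X_i\cap W$ are disjoint, and they cover everything except $Z_0$ and the discarded vertices. Their number $M$ satisfies
\begin{equation}\label{count}
M\le m+O(C^2L^2/\delta).
\end{equation}
Thus $M\le C^2(\eta\delta)^{-O(1)}$, and $\rho\le\eta^2/(4M^3)$ if $C$ is large. Lemma~\ref{absorb} with $\theta=6J\eta$ completes the proof, since $L\le1/(\eta\delta)$.
\end{proof}

Combining this with Lemma~\ref{weighted} gives a general statement from which our upper bounds follow.

\begin{thm}\label{general}
There is an absolute constant $C$ with the following property. Let $0<\eps<1/2$, and let $t\ge k\ge2$ be integers with $k\ge C\eps^{-1}\log^3t$. Put $N=C(t^2/k)\log t$.
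\begin{itemize}
\item[(i)] Every graph with the $(t,k)$-homogeneous property can be partitioned into at most $N$ sets that are $\eps$-restricted.
\item[(ii)] Suppose that all $H$-free graphs have this property, and let $h=|H|$ and $d\ge0$. Then every graph with at most $t\left(d/(Ct\log t)\right)^h$ copies of $H$ has such a partition after at most $d$ vertices are deleted.
\end{itemize}
\end{thm}

\begin{proof}
Since $C$ is large, so are $k$ and $t$. Put $\delta=k/(100t)$ and $\eta=4(\log t)^2/k$. These satisfy the numerical conditions of Lemma~\ref{weighted} and Theorem~\ref{rounding}, and $L\le\log t$. So if $G$ is $(\eta,\delta,d')$-R\"odl, then all but $C'd'\log t$ vertices can be partitioned into $O(t^2/k)$ sets that are $O((\log t)^3/k)$-restricted, and hence $\eps$-restricted. Here $C'$ is an absolute constant, and we may assume that $C\ge8C'$.

For (i), apply Lemma~\ref{weighted} with $d'=8t$, and make each of the $O(t\log t)$ remaining vertices a part by itself. For (ii), apply it with $d'=\max(8t,\,d/(C'\log t))$. This is allowed because $G$ has at most $t(d'/(8t))^h$ copies of $H$. If $d'=8t$, we again use singletons. Otherwise at most $d$ vertices remain, and we delete them.
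\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{quant} and Corollary~\ref{all}]
Suppose that $\hom(G)\ge\gamma|G|^c$ throughout a hereditary family, where $\gamma\le1$. Its graphs have the $(t,k)$-homogeneous property with
\begin{equation}\label{choice}
k=\lceil C_1\eps^{-1}\log^3(2/\eps)\rceil,\qquad t=\lceil(k/\gamma)^{1/c}\rceil.
\end{equation}
If $C_1$ is large in terms of $c$ and $\gamma$, then Theorem~\ref{general} applies for all $0<\eps<1/2$. This gives Theorem~\ref{quant} and the first sentence of Theorem~\ref{main}. A strongly viral graph has the strong polynomial R\"odl property, and this implies the Erd\H{o}s-Hajnal property by the remark after Theorem~\ref{vc}.

For Corollary~\ref{all}, we use the theorem of \cite{BNSS} that $H$-free graphs on $n\ge3$ vertices have homogeneous sets of size $\exp(c_H\sqrt{\log n\log\log n})$. For small $\eps$, we may therefore apply Theorem~\ref{general} with $k=\lceil\eps^{-2}\rceil$ and $\log t=O_H(\log^2k/\log\log k)$. The other values of $\eps$ follow by increasing $C_H$.
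\end{proof}

\section{A lower bound on the number of parts}\label{construction}

We now prove Theorem~\ref{lower}. The construction is modelled on Kneser graphs, which have large independent sets but need many colors. Each vertex gets a label containing an $\Omega(1/s)$ fraction of a ground set of about $s^2$ points. The vertices whose labels share a point will contain a large homogeneous set. On the other hand, each sparse part will be able to use only polylogarithmically many points, so nearly $s^2$ parts are needed. A sparse random graph ensures that small induced subgraphs also have large homogeneous sets.

Fix $0<c<1/2$, let $\eps$ be small in terms of $c$, and let $k$ be the largest integer with $k\log^3k\le1/\eps$. Put
\[\ell=\log k,\qquad T=\lceil k^{2/c}\rceil,\qquad s=\lceil(k/\ell^2)^{1/c-2}\rceil,\qquad a=\lceil k\ell^2\rceil,\]
and let $\Omega$ be a set of size $\lceil s^2/100\rceil$. Given a graph $\Gamma$ on $[T]$, sets $\Omega_1,\dots,\Omega_T\subseteq\Omega$ and a probability measure $\nu$ on $[T]$, define
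\[K(\nu)=\Big\{x\in\Omega:\nu(\{i:x\in\Omega_i\})\ge\frac1{12\ell^2}\Big\},\qquad I_j(\nu)=\{i:ij\in E(\Gamma),\ \Omega_i\cap\Omega_j\subseteq K(\nu)\}.\]
Call $j$ \emph{bad} for $\nu$ if $\nu(I_j(\nu))<1/(50k)$.

\begin{lem}\label{random}
We can choose $\Gamma$ and $\Omega_1,\dots,\Omega_T$ so that the following hold.
\begin{itemize}
\item[(a)] We have $s/200\le|\Omega_j|\le s/50$ and $|\Omega_i\cap\Omega_j|\le\ell^2$ for $i\ne j$. Each point lies in at most $2T/s$ of the sets.
\item[(b)] Any $m\le k$ vertices of $\Gamma$ contain an independent set of size at least $m/\ell^2$, and one of size at least $cm/21$ if $m\le\sqrt k$.
\item[(c)] If $\|\nu\|\le2\eps$, then $|K(\nu)|\le\ell^7$ and at most $2a$ indices are bad for $\nu$.
\end{itemize}
\end{lem}

\begin{proof}
Include each edge in $\Gamma$ with probability $1/k$ and each point in each $\Omega_j$ with probability $1/s$, all independently. By Chernoff's inequality, (a) holds with probability $1-o(1)$.

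The probability that some $m$ vertices of $\Gamma$ span at least $rm$ edges is at most $T^m(em/(2rk))^{rm}$. This sums to $o(1)$ over $m\le k$ when $r=\ell^{3/2}$, and over $m\le\sqrt k$ when $r=10/c$. So (b) holds with probability $1-o(1)$ by Tur\'an's theorem.

For $A\subseteq[T]$ of size $a$, let $\deg_A(x)$ be the number of $i\in A$ with $x\in\Omega_i$, and let $K_A=\{x:\deg_A(x)\ge a/\ell^2\}$. Say that $j\notin A$ \emph{misses} $A$ if fewer than $\ell^2/4$ of its neighbors $i\in A$ in $\Gamma$ satisfy $\Omega_i\cap\Omega_j\subseteq K_A$. We claim that, with probability $1-o(1)$, no $A$ is missed by $a$ indices.

Fix $A$ and expose the sets $\Omega_i$ for $i\in A$. By (a), we need only consider the case that they all have size at most $s/50$. For $j\notin A$, the number of $i\in A$ with $\Omega_i\cap\Omega_j\not\subseteq K_A$ is at most $\sum_{x\in\Omega_j\setminus K_A}\deg_A(x)$. This is a sum of independent variables in $[0,a/\ell^2]$ with mean at most $a/50$, so it exceeds $a/2$ with probability at most $2^{-\ell^2/2}$. If it does not, then the expected number of neighbors of $j$ among the other indices of $A$ is at least $\ell^2/2$. Hence $j$ misses $A$ with probability at most $2e^{-\ell^2/16}$. These events are independent for different $j\notin A$. A union bound over $A$ and the $a$ indices gives probability at most $(2T^2e^{-\ell^2/16})^a=o(1)$, proving the claim.

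Fix an outcome satisfying (a), (b) and the claim, and let $\|\nu\|\le2\eps$. If $i,i'$ are independent samples from $\nu$, then
\[\frac{|K(\nu)|}{144\ell^4}\le\E\,|\Omega_i\cap\Omega_{i'}\cap K(\nu)|\le\ell^2+2\eps|K(\nu)|,\]
so $|K(\nu)|\le\ell^7$. Next form $A'\subseteq[T]$ by including each $i$ independently with probability $2a\nu(i)\le1$. Each $x\notin K(\nu)$ lies in at most $a/(6\ell^2)$ sets $\Omega_i$ with $i\in A'$ in expectation, and each bad $j$ has $\E|A'\cap I_j(\nu)|\le\ell^2/24$. By Chernoff's inequality and a union bound, we can choose $A'$ so that $|A'|\ge a$, the first count is always less than $a/\ell^2$, and the second is always less than $\ell^2/4$. Let $A\subseteq A'$ have size $a$. Then $K_A\subseteq K(\nu)$, and so every bad index outside $A$ misses $A$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
A \emph{type} is a pair $(j,B)$ with $j\in[T]$, $B\subseteq\Omega_j$ and $|B|\ge s/400$, and we call $B$ its \emph{label}. Let $n$ be very large in terms of $k$. The graph $G$ has $n$ vertices of each type. The set $V_j$ of vertices with first coordinate $j$ is a clique. Vertices of types $(i,B)$ and $(j,B')$ are \emph{linked} if $ij\in E(\Gamma)$ and $B\cap B'=\emptyset$. Join each linked pair independently with probability $1/2$, and add no other edges.

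Since $|G|=O_k(n)$, Chernoff's inequality and a union bound give an outcome with the following property.
\begin{itemize}
\item[($*$)] If $X\subseteq V_j$ and $Y\subseteq V\setminus V_j$ have size at least $\sqrt n$, then the edge density between them is at most $2/3$. If all pairs between them are linked, then it is at least $1/3$.
\end{itemize}

We first show that every set $W\subseteq V$, of size $w$ say, contains a homogeneous set of size at least $cw^c/21$. Suppose that $w^c\ge k/\ell^2$, so that $s\le2w^{1-2c}$. Some point of $\Omega$ lies in the labels of at least $w/(8s)$ vertices of $W$. No two of these are linked, so they induce a disjoint union of cliques. This contains a homogeneous set of size at least $\sqrt{w/(8s)}\ge w^c/4$.

Now suppose that $w^c<k/\ell^2$. If $W$ meets fewer than $\sqrt w$ of the cliques $V_j$, then it contains a clique of size at least $\sqrt w$. Otherwise choose $m=\min(\lceil\sqrt w\rceil,k)$ vertices of $W$ in distinct cliques, and apply Lemma~\ref{random}(b) to their indices. We get an independent set of size at least $c\sqrt w/21$ if $m\le\sqrt k$, and at least $k/\ell^2>w^c$ if $m=k$. In the remaining case $w\ge k/4$, and we get one of size at least $\sqrt w/\ell^2\ge w^c$. Hence the induced subgraphs of the graphs $G$, over all small $\eps$, form a hereditary family with exponent $c$.

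Suppose that $V$ has a partition into $N\le s^2/\ell^8$ sets that are $\eps$-restricted. Call a part $S$ \emph{sparse} if $G[S]$ has maximum degree at most $\eps|S|$, and \emph{dense} otherwise. Say that $S$ \emph{occupies} $j$ if $|S\cap V_j|\ge n/N$. A dense part that occupies $j$ has more than half of its vertices in $V_j$, since otherwise by ($*$) some vertex of $S\cap V_j$ has at least $|S|/6$ non-neighbors in $S$. So each dense part occupies at most one index.

For each sparse part $S$ with $|S|\ge n/N$, let $\nu_S(i)=|S\cap V_i|/|S|$. As $V_i$ is a clique, $\|\nu_S\|\le\eps+1/|S|\le2\eps$. Let $K$ be the union of the sets $K(\nu_S)$. By Lemma~\ref{random}(c) we have $|K|\le s^2/\ell$, so by Lemma~\ref{random}(a) at most $800T/\ell$ indices $j$ have $|\Omega_j\cap K|>s/400$. At most $2aN$ indices are occupied by a dense part or bad for some $\nu_S$. Since $800T/\ell+2aN<T$, some index $j$ is of none of these kinds.

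Then $(j,\Omega_j\setminus K)$ is a type, and some part $S$ contains a set $X$ of at least $n/N$ vertices of this type. This part occupies $j$, so it is sparse. Let $Y$ be the set of vertices of $S$ in the cliques $V_i$ with $i\in I_j(\nu_S)$. As $j$ is not bad, $|Y|\ge|S|/(50k)\ge\sqrt n$. For $i\in I_j(\nu_S)$ we have $ij\in E(\Gamma)$ and $\Omega_i\cap(\Omega_j\setminus K)=\emptyset$, so all pairs between $X$ and $Y$ are linked. By ($*$), some vertex of $X$ has at least $|S|/(150k)>\eps|S|$ neighbors in $S$, a contradiction. So more than $s^2/\ell^8=(1/\eps)^{2/c-4-o(1)}$ parts are needed.
\end{proof}

\section{Extensions: bounded VC-dimension, ordered graphs, and colorings}\label{extensions}

The factor $1/(\eta\delta)$ separating Theorem~\ref{rounding} from the ideal bound comes from Lemma~\ref{patterns}. When the VC-dimension is bounded, Dudley's packing argument \cite{Dud} gives a much smaller family $\cP$.

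\begin{proof}[Proof of Theorem~\ref{vc}]
Let $D$ bound the VC-dimension. Choose $k$ and $t$ as in \eqref{choice}, choose $\eta$ and $\delta$ as in the proof of Theorem~\ref{general}, and let $d=8t$. We modify the proof of Lemma~\ref{cover}, which uses \eqref{sandwich} only for sets $B=N_F(v)$.

Among these sets, take a maximal subfamily $\mathcal B$ whose pairwise symmetric differences have $\mu$-measure more than $\eta\delta$. With positive probability, $x=\lceil2\log|\mathcal B|/(\eta\delta)\rceil$ independent samples from $\mu$ distinguish all members of $\mathcal B$. By the Sauer-Shelah lemma, the sets $N_F(v)$ have at most $2(x+1)^D+x$ traces on $x$ points. Thus $|\mathcal B|\le2(x+1)^D+x$, which gives $\log|\mathcal B|=O_D(L)$.

Each $B=N_F(v)$ is within measure $\eta\delta$ of some $B'\in\mathcal B$. Then $|\mu_{A_i}(B)-\mu_{A_i}(B')|\le3\eta$ for all $i$, so $P=\{i:\mu_{A_i}(B')\le6\eta\}$ satisfies \eqref{sandwich} with $\theta=3\eta$. We may therefore take $M_0=|\mathcal B|$ in \eqref{union}, and Lemma~\ref{cover} holds with $m=O_D(L/\delta)$.

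By \eqref{count}, all but $z=O(t\log t)$ vertices can now be partitioned into $O_D((t/k)\log^2t)$ sets that are $\eps$-restricted. Repeatedly removing a largest homogeneous set partitions the rest into $O(z^{1-c}\log z)$ homogeneous sets. Both numbers are at most $(1/\eps)^{1/c-1+o(1)}$.
\end{proof}

\noindent\textbf{Ordered graphs.} The forbidden graph enters our proof only in Lemma~\ref{weighted}, where we discard one vertex from each sampled copy. So Theorems~\ref{main} and~\ref{quant} hold without change for ordered graphs and order-preserving copies.

\medskip\noindent\textbf{Edge-colorings.} In an $r$-coloring of the edges of a complete graph, call a set homogeneous if some color is absent from it. Call $S$ $\eps$-restricted if some color has maximum degree at most $\eps|S|$ in $S$. Let $F$ range over the $r$ color classes. The number of colors is used only in two places: the probability $1/4$ in Lemma~\ref{weighted} becomes $1/(2r)$, and $M_0^2$ in \eqref{union} becomes $M_0^r$. The first change is harmless when $k$ is large, and the second affects only constants. Hence Theorem~\ref{general} holds for $r$-colorings, with $C$ depending on $r$.

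\section{Concluding Remarks}

We have not determined the exact exponent in general. For the worst hereditary family with exponent $c<1/2$, it lies between $2/c-4$ and $2/c-1$. For perfect graphs it lies between $1$ and $3$.

The family in Theorem~\ref{lower} is not defined by a single forbidden induced subgraph. It remains open whether there is a graph $H$ for which partitioning $H$-free graphs requires a strictly larger exponent than finding one restricted set.

\end{document}
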